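\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\TK}{\mathcal{M}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}

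\begin{document}

\title[Relative simplicity and Tsuboi's metric]{Elementary proofs for the relative simplicity of covering groups and Tsuboi's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawasaki, Kimura, Kodama, Matsuda, Matsushita and Orita gave a criterion for a covering of a simple topological group to have a maximum proper normal subgroup. They also showed that Tsuboi's metric space of $\tHam(M,\omega)$ is never quasi-isometric to the half line when $M$ is closed. We give short proofs of both theorems.

The proof of the criterion uses nothing deeper than the Baire category theorem. For Tsuboi's metric, a countability argument replaces Floer theory. It shows more: for every closed symplectic manifold, the Tsuboi metric spaces of $\tHam(M,\omega)$ and of $\Ham(M,\omega)$ admit no quasi-isometric embedding into a separable metric space.
\end{abstract}

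\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The group $\Ham(M,\omega)$ of Hamiltonian diffeomorphisms of a closed symplectic manifold is simple \cite{Ban}, as are several other classical transformation groups \cite{Ban97}. A non-trivial covering of such a group is not simple, since the projection has a kernel. Kawasaki, Kimura, Kodama, Matsuda, Matsushita and Orita \cite{KKKMMO} used the following notion to describe what remains of simplicity. A uniform version is due to Fukui and Yagasaki \cite{FY}.

\begin{definition}
Let $K$ be a proper normal subgroup of a group $G$. If $K$ contains all the proper normal subgroups of $G$, then $G$ is called \emph{simple relative to $K$}.
\end{definition}

The main results of \cite{KKKMMO} are a general criterion for relative simplicity, its counterpart for the universal covering $\tHam(M,\omega)$, and a theorem on the Tsuboi metric of that group. This paper gives simpler proofs of them. No result of \cite{KKKMMO} is used.

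\subsection{Relative simplicity of covering groups}
A \emph{covering homomorphism} is a homomorphism of topological groups that is a covering map. Equivalently, it is continuous, open and surjective, and its kernel is discrete. A space is \emph{Polish} if it is separable and completely metrizable. The criterion is as follows.

\begin{theorem}[{\cite[Theorem 1.2]{KKKMMO}}]\label{thm:criterion}
Let $p\colon G\to H$ be a covering homomorphism with kernel $K$. Suppose that
\begin{enumerate}[$(1)$]
\item $H$ is a simple group;
\item $H$ is the union of subgroups $H_0\subset H_1\subset\cdots$, each Polish in the subspace topology, and $G$ is the union of the identity components of the groups $p^{-1}(H_m)$.
\end{enumerate}
Then every proper normal subgroup of $G$ lies in $K$; that is, $G$ is simple relative to $K$.
\end{theorem}

\begin{remark}
In \cite{KKKMMO}, $G$ is also assumed connected, which follows from (2). The criterion is announced, proved and applied there for covering maps, but its printed statement omits the openness of $p$. This hypothesis has to be kept: without it the statement is false (Example \ref{ex:open}). Condition (2) cannot be removed either (Example \ref{ex:two}), which answers \cite[Problem 1.7]{KKKMMO} in the negative.
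\end{remark}

The proof in \cite[Section 5]{KKKMMO} first shows that $G$ is separable, that $K$ is countable, and that the groups $p^{-1}(H_m)$ are Polish, the last by a theorem of Michael. It then uses the Baire property of analytic sets and the theorem of Pettis \cite{Pe}. We need none of these steps. The kernel $K$ is central, so it is enough to show that $G$ is perfect, and commutators in $G$ depend continuously on points of $H$. We can therefore work in the given Polish groups $H_m$, where one argument with nested open sets finishes the proof.

The reduction to perfectness also gives the following.

\begin{theorem}[{\cite[Theorem 1.5]{KKKMMO}}]\label{thm:ham}
If $(M,\omega)$ is a closed symplectic manifold, then $\tHam(M,\omega)$ is simple relative to $\pi_1(\Ham(M,\omega))$.
\end{theorem}

This statement contains Banyaga's simplicity theorem. Like \cite{KKKMMO}, we rely on Banyaga's work for it, and we do not claim to simplify that work. The gain here is only that his fragmentation argument need not be repeated on the covering.

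\subsection{Tsuboi metric space}
Suppose that $G$ is simple relative to $K$. For $f,g\in G\setminus K$, let $q_g(f)$ be the least number of conjugates of $g^{\pm1}$ with product $f$. Let $\TK(G)$ be the set obtained from $G\setminus K$ by identifying each $g$ with all conjugates of $g^{\pm1}$. The \emph{Tsuboi metric} on $\TK(G)$ is
\[
d([f],[g])=\log\max\{q_g(f),q_f(g)\}.
\]
It was defined in \cite{T09} for simple groups, and in \cite{KKKMMO} in general.

For the infinite alternating group, this space is quasi-isometric to the half line by a theorem of Kodama \cite{Ko}. Ishida \cite{I} showed that this fails for the kernel of the Calabi homomorphism of the disk. He also treated $\Ham(M,\omega)$ for closed surfaces and for certain blow-ups of $4$-manifolds \cite[Remark 3.2]{I}. By \cite[Theorem 1.16]{KKKMMO}, it fails for $\tHam(M,\omega)$ whenever $M$ is closed. We prove a stronger statement.

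\begin{theorem}\label{thm:tsuboi}
Let $G$ be $\tHam(M,\omega)$ or $\Ham(M,\omega)$, where $(M,\omega)$ is any closed symplectic manifold. For every $R>0$, the space $\TK(G)$ contains uncountably many points at mutual distances greater than $R$. Hence $\TK(G)$ has no quasi-isometric embedding into a separable metric space. In particular, it is not quasi-isometric to $\RR_{\ge0}$.
\end{theorem}

The proof in \cite[Section 8]{KKKMMO} follows Ishida. It builds a quasi-geodesic ray by shrinking supports, and finds points far from the ray by means of a partial Calabi quasi-morphism \cite{EP06}. This requires Floer theory on an arbitrary closed symplectic manifold. We use neither a ray nor a quasi-morphism. Our points lie on a single Hamiltonian flow, and we tell them apart by the integrals of their Hamiltonians. From Ishida we retain the idea of bounding $q_g$ by the volume of supports \cite[Lemma 3.1]{I}.

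\subsection{Organization of the paper}
Section \ref{sec:prelim} reduces relative simplicity to perfectness and deduces Theorem \ref{thm:ham}. Theorem \ref{thm:criterion} is proved in Section \ref{sec:covering}, and Theorem \ref{thm:tsuboi} in Section \ref{sec:tsuboi}; these two sections are independent. Appendix \ref{app} contains the two counterexamples, which the proofs do not use.

\subsection*{Notation and conventions}
All topological groups are Hausdorff, and ``simple'' and ``perfect'' refer to the abstract group. All manifolds are smooth, connected and of positive dimension. We write $S^1=\RR/\ZZ$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relative simplicity}
The following observation is standard in the theory of quasisimple groups.

\begin{lemma}\label{lem:central}
Let $K$ be a central subgroup of a perfect group $G$. If $G/K$ is simple, then $G$ is simple relative to $K$.
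\end{lemma}

\begin{proof}
Let $N$ be a normal subgroup not contained in $K$. Since $G/K$ is simple, $NK=G$. Thus $G/N$ is a quotient of the abelian group $K$. Since $G$ is perfect, $N=G$.
\end{proof}

Recall also that a discrete normal subgroup $K$ of a connected group $G$ is central: for $z\in K$, the continuous map $G\to K$, $g\mapsto gzg^{-1}$, is constant.

\subsection{Symplectic geometry}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$. A smooth function $F\colon[0,1]\times M\to\RR$ defines vector fields $X_t$ by $\iota_{X_t}\omega=-dF_t$, and these generate an isotopy $\varphi_F^t$ starting at $\Id$. We do not normalize $F$. The maps $\varphi_F^1$ form $\Ham(M,\omega)$. The group $\tHam(M,\omega)$ consists of the smooth paths in $\Ham(M,\omega)$ starting at $\Id$, up to smooth homotopy with fixed ends, and $\pi_1(\Ham(M,\omega))$ is the subgroup represented by loops.

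\begin{theorem}[{Banyaga \cite[Section II.6]{Ban}}]\label{thm:banyaga}
For a closed symplectic manifold $(M,\omega)$, the group $\Ham(M,\omega)$ is simple and the group $\tHam(M,\omega)$ is perfect.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
For a loop $\{\ell_t\}$ and a path $\{g_t\}$ starting at $\Id$, the family $g_{st}\ell_tg_{st}^{-1}$, $s\in[0,1]$, is a homotopy with fixed ends from $\{\ell_t\}$ to $\{g_t\ell_tg_t^{-1}\}$. So $\pi_1(\Ham(M,\omega))$ is central. Apply Lemma \ref{lem:central} and Theorem \ref{thm:banyaga}.
\end{proof}

\section{Coverings of simple topological groups}\label{sec:covering}

In this section we prove Theorem \ref{thm:criterion}.

\subsection{An intersection lemma}
A subset of a space is \emph{somewhere dense} if its closure has an interior point. The next lemma is a successive approximation of the kind familiar from open mapping theorems, and we claim no novelty for it. Van Mill \cite{vM} uses a similar intersection property in his proof of the Effros theorem.

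\begin{lemma}\label{lem:meet}
Let $f_0,f_1\colon Z\to Y$ be continuous maps from a complete metric space to a metrizable space, both sending non-empty open sets to somewhere dense sets. Let $U\subset Z$ be open. If $f_1(U)$ meets $\Int\overline{f_0(U)}$, then $f_1(U)$ meets $f_0(U)$.
\end{lemma}

\begin{proof}
Put $f_{j+2}=f_j$ for $j\ge0$. We construct non-empty open sets $U_j\subset U$ with
\begin{equation}\label{eq:nest}
f_{j+1}(U_{j+1})\subset\overline{f_j(U_j)}.
\end{equation}
Start with $U_0=U$ and $U_1=U\cap f_1^{-1}(\Int\overline{f_0(U)})$. Given \eqref{eq:nest}, the non-empty open set $O=\Int\overline{f_{j+1}(U_{j+1})}$ lies in $\overline{f_j(U_j)}$, so it meets $f_j(U_j)$. Choose $U_{j+2}$ of diameter at most $2^{-j}$, with closure in $U_j\cap f_j^{-1}(O)$. Then \eqref{eq:nest} holds for $j+1$.

By completeness, the sets $U_{2j}$ shrink to a common point $x$, and the sets $U_{2j+1}$ to a common point $y$. By \eqref{eq:nest} and continuity, $f_1(y)\in\bigcap_j\overline{f_0(U_{2j})}=\{f_0(x)\}$.
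\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\begin{proof}
By (2), $G$ is connected, so $K$ is central. The simple group $H$ is connected, hence infinite, hence perfect. By Lemma \ref{lem:central}, it suffices to show that the commutator subgroup $G'$ equals $G$. Fix $m$. We show that $G'$ contains a neighborhood of $1$ in $p^{-1}(H_m)$. An open subgroup contains the identity component, so (2) will then give $G'=G$.

Since $K$ is central and $p$ is open, the commutator map of $G$ descends to a continuous map $\kappa\colon H\times H\to G$. On the Polish space $X=\coprod_{k\ge1}H_k^{2k}$, define the continuous map
\[
c\colon X\to G,\qquad c(a_1,b_1,\dots,a_k,b_k)=\kappa(a_1,b_1)\cdots\kappa(a_k,b_k).
\]
Its image is $G'$, and $f=p\circ c\colon X\to H$ is onto because $H$ is perfect. The space $X_m=f^{-1}(H_m)$ is Polish, being homeomorphic to the closed subset $\{(x,h)\mid f(x)=h\}$ of $X\times H_m$. From now on, closures, interiors and meagerness of images are taken in $H_m$.

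Let $W$ be the union of all open subsets of $X_m$ whose image under $f$ is meager. Countably many of them cover $W$, so $f(W)$ is meager. By the Baire category theorem, the closed set $Z=X_m\setminus W$ is non-empty. If an open set $B\subset X_m$ meets $Z$, then $f(B)$ is not meager, and so neither is $f(B\cap Z)$. Hence $f|_Z$ sends non-empty open sets to somewhere dense sets.

Let $V$ be a neighborhood of $1$ in $G$ on which $p$ is injective. By continuity, there is a non-empty open subset $U$ of $Z$ with $c(U)c(U)^{-1}\subset V$. The set $O=\Int\overline{f(U)}$ is non-empty, so it contains $f(u)$ for some $u\in U$. Thus
\[
\{\,g\in V\cap p^{-1}(H_m)\mid p(g)f(u)\in O\,\}
\]
is a neighborhood of $1$ in $p^{-1}(H_m)$. For $g$ in this neighborhood, apply Lemma \ref{lem:meet} to the maps $f_0=f|_Z$ and $f_1=p(g)f|_Z$ into $H_m$. We obtain $x,y\in U$ with $f(x)=p(g)f(y)$. Now $g$ and $c(x)c(y)^{-1}$ both lie in $V$ and have the same image under $p$. Therefore $g=c(x)c(y)^{-1}\in G'$.
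\end{proof}

\begin{remark}
Theorem \ref{thm:criterion} also yields Theorem \ref{thm:ham} from the simplicity of $\Ham(M,\omega)$ alone. The identity component $S$ of the symplectomorphism group is Polish and locally contractible, and $G=\tHam(M,\omega)$ is the kernel of the continuous flux homomorphism on the universal covering $\widetilde S$ \cite[Sections 10.1, 10.2]{MS}. Thus $G$ is a closed, path-connected subgroup of $\widetilde S$, in which $K=G\cap\pi_1(S)$ is discrete. Connected covering groups, closed subgroups and Hausdorff quotient groups of Polish groups are Polish. So Theorem \ref{thm:criterion} applies to $H_m=H=G/K$ with the quotient topology. We never compare this topology with the $C^\infty$-topology, and so the flux conjecture, invoked in \cite[Remark 6.2]{KKKMMO}, is not needed.
\end{remark}

\section{The Tsuboi metric of $\tHam(M,\omega)$ and $\Ham(M,\omega)$}\label{sec:tsuboi}

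In this section we prove Theorem \ref{thm:tsuboi}. Let $(M,\omega)$ be closed, of dimension $2n$. Let $\QQ_\omega\subset\RR$ be the field generated by the periods $\int_A\omega$, $A\in H_2(M;\ZZ)$. This field is countable. For a Hamiltonian $F$, put
\[
\Cal(F)=\int_0^1\int_MF_t\,\omega^n\,dt.
\]

\subsection{The Calabi invariant of a loop}
The fibration and the closed form in the next proof are the standard ones attached to a Hamiltonian loop. See McDuff's survey \cite{Mc}, which also discusses the Calabi invariant of loops.

\begin{lemma}\label{lem:loop}
Let $F\colon S^1\times M\to\RR$ be smooth with $\varphi_F^1=\Id$. If all the $F_t$ vanish on a common neighborhood of some point $x$, then $\Cal(F)\in\QQ_\omega$.
\end{lemma}

\begin{proof}
On $S^1\times M$, put $\Psi(t,y)=\varphi_F^t(y)$ and $E(t,y)=F_t(\varphi_F^t(y))$. Hamilton's equation gives
\begin{equation}\label{eq:pullback}
\Psi^*\omega=\omega+d(E\,dt).
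\end{equation}
Use polar coordinates $(r,t)$, $t\in S^1$, on $S^2=\RR^2\cup\{\infty\}$. Glue $\{r<2\}\times M$ to $\{1<r\le\infty\}\times M$ by $(r,t,y)\mapsto(r,t,\Psi(t,y))$ for $1<r<2$. The result is a closed oriented manifold $P$, fibered over $S^2$ with fiber $M$. Choose a smooth function $\rho(r)$ equal to $0$ near $r=0$ and to $1$ for $r\ge1$. By \eqref{eq:pullback}, the form $\omega+d(\rho E\,dt)$ on the first piece and the form $\omega$ on the second define a closed $2$-form $\tau$ on $P$. The form $\tau^{n+1}$ equals $(n+1)\rho'E\,dr\wedge dt\wedge\omega^n$ on the first piece and vanishes on the second. Since $\varphi_F^t$ preserves $\omega^n$,
\[
\int_P\tau^{n+1}=(n+1)\Cal(F).
\]

The point $x$ is fixed by the loop, so it gives a section $S^2\times\{x\}$ of $P$, on which $\tau$ vanishes. This section generates $H_2(P,M;\ZZ)\cong H_2(D^2\times M,S^1\times M;\ZZ)\cong\ZZ$. Hence $H_2(P;\ZZ)$ is generated by the section and the classes in a fiber, and all periods of $\tau$ lie in $\QQ_\omega$. In other words, $[\tau]$ comes from $H^2(P;\QQ_\omega)$. It follows that $\int_P\tau^{n+1}\in\QQ_\omega$.
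\end{proof}

\subsection{Proof of Theorem \ref{thm:tsuboi}}

\begin{proof}
Take an integer $k>e^R$ and a smooth function $F\colon M\to\RR$ with
\[
\int_MF\,\omega^n=1,\qquad (k+1)\Vol(\supp F)<\Vol(M).
\]
Let $T\subset\RR$ be a set of representatives of a basis of the $\QQ$-vector space $\RR/\QQ_\omega$. It is uncountable. For $a\in T$, let $g_a\in G$ be the element generated by $aF$. Since $a\notin\QQ_\omega$, Lemma \ref{lem:loop} gives $\varphi_F^a\ne\Id$, so $g_a$ defines a point of $\TK(G)$.

Suppose that $a,b\in T$ and $q_{g_b}(g_a)\le k$. Then in $\Ham(M,\omega)$ there is a relation
\[
\varphi_F^{-a}\,\bigl(h_1\varphi_F^{\epsilon_1b}h_1^{-1}\bigr)\cdots\bigl(h_l\varphi_F^{\epsilon_lb}h_l^{-1}\bigr)=\Id,
\qquad l\le k,\quad\epsilon_i=\pm1.
\]
The factors are the time-one maps of the functions $F^{(0)}=-aF$ and $F^{(i)}=\epsilon_ib\,F\circ h_i^{-1}$. The supports of these functions have total volume less than $\Vol(M)$, so they all miss a neighborhood of some point. Take bump functions $\beta_l,\dots,\beta_0$ of integral $1$, supported in disjoint subintervals of $(0,1)$ in this order. The Hamiltonian $\sum_i\beta_i(t)F^{(i)}$ runs the factors one after another, and so generates a loop. By Lemma \ref{lem:loop},
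\[
-a+(\epsilon_1+\dots+\epsilon_l)\,b\in\QQ_\omega.
\]
By the choice of $T$, this forces $a=b$. Hence $d([g_a],[g_b])>\log k>R$ for all distinct $a,b\in T$.

Finally, for large $R$, a quasi-isometric embedding sends these points to uncountably many points at mutual distances at least $1$. Its target is therefore not separable.
\end{proof}

\appendix

\section{Remarks on the hypotheses of Theorem \ref{thm:criterion}}\label{app}

In both examples, we enlarge a connected simple group by a finite central subgroup of its closure.

\subsection{Condition (2)}

\begin{example}\label{ex:two}
Give the unitary group of $\ell^2$ the strong operator topology, and consider its connected subgroup $S=\bigcup_n\SU(n)$. A non-trivial element of $\SU(n)$ is non-central in $\SU(m)$ for every $m>n$, and so normally generates $\SU(m)$. Hence $S$ is simple. The operator $-I$ is not in $S$, but it is the limit of the elements $-I_{2n}\in\SU(2n)$. Therefore $G=S\cup(-S)$ is connected.

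Let $K=\{\pm I\}$. Then $G\to G/K$ is a covering homomorphism onto a simple group, which is even an increasing union of compact Lie groups. But $S$ is a proper normal subgroup of $G$ that is not contained in $K$.
\end{example}

\subsection{Openness}
We adapt Jones's construction \cite{J} of a discontinuous additive function with connected graph.

\begin{example}\label{ex:open}
There is a continuous surjective homomorphism $p$ from a connected group $G$ onto the simple Polish group $H=\SL_3(\RR)$, with finite kernel $K$, such that $G$ is not simple relative to $K$. With $H_m=H$, it satisfies every hypothesis of Theorem \ref{thm:criterion} except openness.

We first construct a field embedding $\sigma\colon\RR\to\CC$ whose graph $\Sigma$ is connected and dense in $\RR\times\CC$. Let $\cc$ be the cardinality of $\RR$. Call a closed set $C\subset\RR\times\CC$ \emph{large} if $\cc$ of its slices $C_x=\{y\mid(x,y)\in C\}$ have cardinality $\cc$. List the large sets as $(C^\alpha)_{\alpha<\cc}$. The algebraic closure of a field generated by fewer than $\cc$ numbers has fewer than $\cc$ elements. So we can recursively choose $(x_\alpha,y_\alpha)\in C^\alpha$ and $w_\alpha\in\CC$ such that the $x_\alpha$ are algebraically independent over $\QQ$, and so are all the $y_\alpha$ and $w_\alpha$ together. Extend the $x_\alpha$ to a transcendence basis of $\RR$. Send $x_\alpha$ to $y_\alpha$, and send the other basis elements to distinct $w_\alpha$. As $\CC$ is algebraically closed, this extends to an embedding $\sigma$ of $\RR$.

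The graph $\Sigma$ meets every large set, so it is dense. If it were disconnected, it would be covered by non-empty open sets $U,V\subset\RR\times\CC$ with $U\cap V\cap\Sigma=\emptyset$, and density would give $U\cap V=\emptyset$. The projections of $U$ and $V$ cover $\RR$, so they share an interval. Over each point of this interval, the slice of $C=(\RR\times\CC)\setminus(U\cup V)$ disconnects $\CC$. It thus has cardinality $\cc$, since two points of $\CC$ are joined by $\cc$ arcs with disjoint interiors. So $C$ is large and misses $\Sigma$, a contradiction.

Now let
\[
S=\{(g,\sigma(g))\mid g\in\SL_3(\RR)\}\subset\SL_3(\RR)\times\SL_3(\CC),
\qquad K=\{(I,\zeta I)\mid\zeta^3=1\}.
\]
Write $e_{ij}(x)$ for the elementary matrices. The group $S$ is generated by the six subgroups $\{(e_{ij}(x),e_{ij}(y))\mid(x,y)\in\Sigma\}$. Since $\Sigma$ is connected and dense, $S$ is connected and dense in the product. Hence $G=SK$ is connected. The first projection $p\colon G\to\SL_3(\RR)$ has kernel $K$, while $S$ is a normal subgroup of index $3$ that is not contained in $K$.
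\end{example}

\end{document}
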